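\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ca}{{\mathcal A}}
\newcommand{\ch}{{\mathcal H}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\cp}{{\mathcal P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\dgcat}{\mathsf{dgcat}}
\newcommand{\dgcatp}{\mathsf{dgcat}_{\geq 0}}
\newcommand{\Chp}{\mathsf{Ch}_{\geq 0}}
\newcommand{\sMod}{s\mathbf{Mod}}
\newcommand{\sModCat}{s\mathbf{Mod}\text{-}\mathrm{Cat}}
\newcommand{\sSetCat}{s\mathbf{Set}\text{-}\mathrm{Cat}}
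\newcommand{\ord}[1]{\langle #1\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\st}{\operatorname{st}}

\begin{document}

\title[Dold--Kan without cofibrant resolutions]{Differential graded versus simplicial categories without cofibrant resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the cofibrancy hypothesis from the Dold--Kan Quillen equivalence between connective dg categories and simplicial $k$-linear categories. Over any commutative ring $k$, and for every connective dg category, the unit of the adjunction is the inclusion of a natural deformation retract on each complex of morphisms. Hence the left adjoint preserves and reflects all quasi-equivalences. We prove the same for algebras over any planar coloured operad, and over any symmetric coloured operad when $k$ is a $\Q$-algebra. For dg operads in place of dg categories, the statement holds if and only if $k$ is a $\Q$-algebra.
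\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A connective dg category over a commutative ring $k$ has non-negatively graded chain complexes as its morphism objects, and a simplicial $k$-linear category has simplicial $k$-modules. Normalization gives a functor $N$ from the second kind of category to the first, and $N$ has a left adjoint $L$. Building on the work of Schwede and Shipley \cite{SS}, Tabuada proved that $(L,N)$ is a Quillen equivalence \cite[5.19]{Tab}. This amounts to saying that the unit
$$\eta:\ca\longrightarrow NL(\ca)$$
is a quasi-equivalence \emph{whenever $\ca$ is cofibrant}.

This theorem has since been extended in several directions. Muro treated categories enriched in general monoidal model categories \cite[1.4]{Muro}, as well as planar operads \cite{Muro2}. White and Yau treated algebras over coloured operads \cite{WY}. Berest, Ramadoss and Yeung gave a direct account for algebras over an operad in characteristic zero \cite[Appendix A]{BRY}, following Quillen's argument for Lie algebras \cite[I.4]{Quillen}. All these results control the unit on cofibrant or semi-free objects, and we know of no earlier result for arbitrary objects. The functor $L$ is defined by a coequalizer, so there is no formal reason for $L(\ca)$ to have the expected homotopy type when $\ca$ has relations or is not flat over $k$.

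In this paper we show that it always does, and we determine how far this phenomenon extends.

First, we prove that for every ring $k$ and every connective dg category $\ca$ the complex $\ca(x,y)$ is a natural deformation retract of $NL(\ca)(x,y)$, see theorem~\ref{dgmain}. The retraction is a dg functor. It comes from a trivial fibration $L(\ca)\to\Gamma(\ca)$, where $\Gamma$ is denormalization with the Alexander--Whitney composition.

Secondly, we obtain a natural deformation retraction for all algebras over any planar coloured operad of $k$-modules, and for all algebras over any symmetric coloured operad if $k$ is a $\Q$-algebra, see theorem~\ref{main}. The latter case includes commutative and Lie dg algebras.

Finally, we settle the obvious next question, which is whether dg categories can be replaced by dg operads. The Quillen equivalence for planar dg operads holds over every ring \cite{Muro2}. We prove that the unit is a quasi-isomorphism for all dg operads, planar or symmetric, if and only if $k$ is a $\Q$-algebra, see theorem~\ref{sharp}. We also show that theorem~\ref{main} fails over every non-zero ring if the operad is allowed to be simplicial, see proposition~\ref{modules}.

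As an application, $L$ preserves and reflects quasi-equivalences and is compatible with underived tensor products. Moreover, every functor in Tabuada's zig-zag between dg categories and simplicial categories preserves all weak equivalences, see corollaries~\ref{homotopical}, \ref{tensor} and \ref{zigzag}.

The proof does not use cell attachments. We filter $NL(\ca)$ by weight and identify each graded piece with a Coxeter complex whose coefficients are a module over the $0$-Hecke algebra. Such a complex splits for every module. Several ingredients are borrowed. The presentation of $L$ is that of \cite[I.4]{Quillen} and \cite[\S 3.3]{SS} written out, and a weight grading is used for free algebras in \cite{BRY}. Complexes of weight spaces like ours are familiar in the study of polynomial functors \cite{Touze}. Standardization of words and the action of the $0$-Hecke algebra on words are classical, see \cite{KT}. Hecke algebra versions of the Coxeter complex, and related exactness results, appear in \cite{Mathas} and \cite{Skryabin}. The new point is that standardization respects the relations defining $L(\ca)$, whatever $\ca$ is.

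\section{Preliminaries}

We fix a commutative ring $k$ and write $\otimes$ for $\otimes_k$. Differentials lower the degree. Let $\Chp$ be the category of non-negatively graded complexes of $k$-modules, and $\sMod$ the category of simplicial $k$-modules, with levelwise tensor product $\wedge$. We put $[n]=\{0,\dots,n\}$ and $\ord n=\{1,\dots,n\}$.

\subsection{The Dold--Kan correspondence}
We recall the standard formulas, see \cite[III.2]{GJ} and \cite[\S2]{SS}. For $X\in\sMod$, the complex $NX$ has $N_nX=\bigcap_{i\geq1}\ker d_i$ and differential $d_0$. It maps isomorphically onto the quotient of $(X,\sum(-1)^id_i)$ by the subcomplex of degenerate elements.

A subset $S\subseteq\ord n$ with $q$ elements determines a surjection $f_S:[n]\to[q]$, $j\mapsto|S\cap\ord j|$, and every non-decreasing surjection arises once in this way. For $x\in X_q$ we write $x_S=f_S^*(x)\in X_n$. The inverse $\Gamma$ of $N$ is given by
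$$(\Gamma M)_n=\bigoplus_{S\subseteq\ord n}M_{|S|},$$
where the summand indexed by $S$ consists of the elements $a_S$ with $a\in M_{|S|}$.

For a non-decreasing map $\pi:\ord n\to\ord{n'}$, put $\pi_*(a_S)=a_{\pi(S)}$ if $\pi$ is injective on $S$, and $\pi_*(a_S)=0$ otherwise. The simplicial operators on $(\Gamma M)_n$ are the following:
\begin{itemize}
\item[-] $s_i=\pi_*$, where $\pi:\ord n\to\ord{n+1}$ is the injection missing $i+1$;
\item[-] for $0<i<n$, $d_i=\pi_*$, where $\pi:\ord n\to\ord{n-1}$ is the surjection identifying $i$ and $i+1$;
\item[-] $d_n(a_S)=0$ if $n\in S$, and $d_n(a_S)=a_S$ otherwise;
\item[-] $d_0(a_S)=(da)_{S^-}$ if $1\in S$, and $d_0(a_S)=a_{S^-}$ otherwise, where $S^-=\{t-1: t\in S,\ t>1\}$.
\end{itemize}

\begin{notation}
A \emph{decomposition} $S=S_1\sqcup\dots\sqcup S_m$ is ordered and may have empty parts. Its \emph{word} is the sequence $u=(u_t)_{t\in S}$ with $u_t=i$ for $t\in S_i$. Its \emph{sign} $\sgn(S_1,\dots,S_m)=\sgn(u)$ is $-1$ raised to the number of pairs $t<t'$ with $u_t>u_{t'}$.
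\end{notation}

The functor $N$ is lax symmetric monoidal through the shuffle map
\begin{equation}\label{shuffle}
\nabla(x^1\otimes\dots\otimes x^m)=\sum\sgn(S_1,\dots,S_m)\;x^1_{S_1}\wedge\dots\wedge x^m_{S_m}.
\end{equation}
The sum is over the decompositions of $\ord n$, $n=\sum|x^i|$, with $|S_i|=|x^i|$. By the Eilenberg--Zilber theorem, $\nabla$ is a chain homotopy equivalence.

\subsection{Operads}
Unless stated otherwise, an \emph{operad} $\cp$ is a coloured operad in $k$-modules. It may be \emph{planar} (that is, non-symmetric) or \emph{symmetric}, and operations of arity $0$ and $1$ are allowed. We omit colours from the notation; statements about the underlying complex of an algebra are meant colour by colour.

A \emph{dg $\cp$-algebra} is a $\cp$-algebra in $\Chp$, and a \emph{simplicial $\cp$-algebra} is one in $\sMod$. Through \eqref{shuffle}, $N$ sends simplicial $\cp$-algebras to dg $\cp$-algebras. We denote the left adjoint of this functor by $L$ and the unit by $\eta$.

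A morphism of pairs $(\cp,A)\to(\cp',A')$ consists of a morphism of operads, possibly changing the colours, and a morphism from $A$ to the restriction of $A'$.

\begin{example}\label{catoperad}
For a set $I$, let $\cp_I$ be the planar operad with colours $I\times I$ whose operations are freely spanned by one operation
$$(x_0,x_1),(x_1,x_2),\dots,(x_{m-1},x_m)\longrightarrow(x_0,x_m)$$
for each sequence $x_0,\dots,x_m$ in $I$, $m\geq0$. Its dg algebras are the connective dg categories with object set $I$. Its simplicial algebras are the simplicial $k$-linear categories with object set $I$. Every dg functor gives a morphism of pairs.
\end{example}

\section{The left adjoint}

In this section we describe $L(A)$ by generators and relations, for an operad $\cp$ and a dg $\cp$-algebra $A$. We then introduce a grading on its normalization.

\begin{definition}
Let
$$F_n=\bigoplus_{m\geq0}\ \bigoplus_{S_1,\dots,S_m\subseteq\ord n}\cp(m)\otimes A_{|S_1|}\otimes\dots\otimes A_{|S_m|}.$$
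A pure tensor in the summand $(S_1,\dots,S_m)$ is called a \emph{monomial} and is written $p(a^1_{S_1},\dots,a^m_{S_m})$. If $p$ is an identity operation, we write just $a_S$.
\end{definition}

We consider two kinds of relations in $F_n$. In both, the dots stand for entries that are the same in all terms. The first is
\begin{multline}\tag{R1}\label{R1}
p\bigl(\dots,p'(b^1,\dots,b^r)_T,\dots\bigr)\\
=\sum\sgn(T_1,\dots,T_r)\;(p\circ_jp')\bigl(\dots,b^1_{T_1},\dots,b^r_{T_r},\dots\bigr).
\end{multline}
Here the displayed entry on the left is the $j$th one, $p'(b^1,\dots,b^r)$ is computed in $A$, and the sum is over the decompositions of $T$ with $|T_l|=|b^l|$. The second relation is imposed only when $\cp$ is symmetric:
\begin{equation}\tag{R2}\label{R2}
(p\tau)(\dots,a_S,a'_{S'},\dots)=p(\dots,a'_{S'},a_S,\dots),
\end{equation}
where $\tau$ is the transposition of the two adjacent slots displayed.

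\begin{proposition}\label{presentation}
The module $L(A)_n$ is the quotient of $F_n$ by these relations. Simplicial operators act on a monomial by acting on each entry, and $\eta(a)=a_{\ord q}$ for $a\in A_q$.
\end{proposition}

\begin{proof}
The free simplicial $\cp$-algebra $\cp(\Gamma A)$ is given in level $n$ by $F_n$, modulo \eqref{R2} in the symmetric case. Morphisms $g:\cp(\Gamma A)\to B$ correspond to chain maps $A\to NB$.

There are two chain maps $\cp(r)\otimes A^{\otimes r}\to N\cp(\Gamma A)$. One applies the operation in $A$, and the other applies it in $N\cp(\Gamma A)$. Their difference corresponds to a simplicial map $\Gamma(\cp(r)\otimes A^{\otimes r})\to\cp(\Gamma A)$. By \eqref{shuffle}, this map sends $(p'\otimes b^1\otimes\dots\otimes b^r)_T$ to
$$p'(b^1,\dots,b^r)_T-\sum\sgn(T_1,\dots,T_r)\,p'(b^1_{T_1},\dots,b^r_{T_r}).$$
The chain map $A\to NB$ is a morphism of algebras if and only if $g$ kills all these elements. They span a simplicial submodule, so the ideal they generate is simplicial, and $L(A)$ is the quotient by this ideal. In level $n$ the ideal is spanned by the relations \eqref{R1}.
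\end{proof}

\begin{example}
Let $A$ be the associative algebra $k[r]/(r^2)$ with $|r|=1$. Then $L(A)_n$ is the commutative polynomial ring on $r_{\{1\}},\dots,r_{\{n\}}$, whereas $(\Gamma A)_n$ has rank $n+1$. So $\eta$ is in general far from being an isomorphism.
\end{example}

\begin{definition}
The \emph{content} of a monomial in $F_n$ is $\lambda=(\lambda_1,\dots,\lambda_n)$, where $\lambda_t$ is the number of sets $S_i$ containing $t$. Its \emph{weight} is $\sum_t\lambda_t=\sum_i|a^i|$.
\end{definition}

The relations are homogeneous for the content. Hence $F_n=\bigoplus_\lambda F_\lambda$ and $L(A)_n=\bigoplus_\lambda L_\lambda$. Let $C_n\subseteq L(A)_n$ be the sum of those $L_\lambda$ for which all $\lambda_t$ are positive.

\begin{lemma}\label{weight}
The complex $NL(A)$ is naturally isomorphic to $C$ with the differential
$$\partial=\partial'+d_0,\qquad \partial'=\sum_{0<i<n}(-1)^id_i .$$
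The operator $\partial'$ preserves the weight, and $d_0$ lowers it strictly. The unit sends $A_w$ to the summand $L_{(1,\dots,1)}$ of $C_w$.
\end{lemma}

\begin{proof}
The image of $s_i$ is the sum of the $L_\lambda$ with $\lambda_{i+1}=0$. So $C_n$ is a complement of the degenerate elements. Suppose that $n\geq1$ and that all $\lambda_t$ are positive. Then $d_n$ kills $L_\lambda$. The face $d_0$ sends it to $L_{(\lambda_2,\dots,\lambda_n)}$. For $0<i<n$, the face $d_i$ sends it to $L_{(\dots,\lambda_i+\lambda_{i+1},\dots)}$. So $C$ is a subcomplex, and all the assertions follow.
\end{proof}

We write $C^{(w)}$ for the part of weight $w$, with differential $\partial'$. The complex $C^{(0)}$ is $L(A)_0$ in degree $0$. For $w\geq1$, the complex $C^{(w)}$ lives in degrees $1,\dots,w$.

\section{Coxeter complexes with coefficients}

In this section we fix $w\geq1$ and construct the contraction that will be applied to $C^{(w)}$.

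Let $\tau_i=(i,i+1)\in\Sigma_w$. For $J\subseteq\ord{w-1}$, let $W_J$ be the subgroup generated by the $\tau_i$ with $i\in J$. Its orbits on $\ord w$ are $n=w-|J|$ intervals, which we call the \emph{$J$-blocks}. We denote by $c_1<\dots<c_{n-1}$ the elements of $\ord{w-1}\setminus J$.

Let $\ch$ be one of the following two rings.
\begin{itemize}
\item[(a)] The $0$-Hecke ring, generated over $\Z$ by $E_1,\dots,E_{w-1}$ with relations
$$E_i^2=E_i,\quad E_iE_{i+1}E_i=E_{i+1}E_iE_{i+1},\quad E_iE_j=E_jE_i\ \ (|i-j|>1).$$
It has a $\Z$-basis $(E_\sigma)_{\sigma\in\Sigma_w}$, where $E_\sigma$ is the product along any reduced expression of $\sigma$. The product $E_iE_\sigma$ is $E_\sigma$ if $\tau_i\sigma$ is shorter than $\sigma$, and $E_{\tau_i\sigma}$ otherwise; similarly on the right. See \cite{Norton} or \cite[7.1]{Humphreys}. We put $e_J=E_\sigma$, with $\sigma$ the longest element of $W_J$.
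\item[(b)] The group ring $\Q[\Sigma_w]$. We put $e_J=|W_J|^{-1}\sum_{\sigma\in W_J}\sigma$.
\end{itemize}
In both cases $e_\emptyset=1$, and $e_Je_{J'}=e_{J'}e_J=e_{J'}$ for $J\subseteq J'$.

\begin{definition}
For a left $\ch$-module $Y$, let $K(Y)$ be the complex with
$$K_n(Y)=\bigoplus_{|J|=w-n}e_JY\qquad(1\leq n\leq w),$$
whose differential $\partial'$ sends $y\in e_JY$ to $\sum_{i=1}^{n-1}(-1)^ie_{J\cup\{c_i\}}y$. Let
$$Z(Y)=\{y\in Y:\ e_{\{i\}}y=0\text{ for all }i\}\subseteq K_w(Y)=Y$$
be its module of top-degree cycles.
\end{definition}

\begin{proposition}\label{coxeter}
There is an element $\zeta\in\ch$ such that $Z(Y)=\zeta Y$ for all $Y$. The complex $K(Y)/Z(Y)$ has a contracting homotopy that is natural in $Y$.
\end{proposition}

\begin{proof}
We have $K(Y)=K(\ch)\otimes_\ch Y$, and $K(\ch)$ is a complex of projective right $\ch$-modules. We first compute its homology.

In case (a), $e_JE_\sigma=E_{\sigma'}$ for some $\sigma'\in W_J\sigma$. This element is fixed by left multiplication by every $E_i$ with $i\in J$, so $\sigma'$ is the longest element of the coset $W_J\sigma$. Thus $e_J\ch$ has a basis indexed by the cosets $W_J\sigma$. The same holds in case (b), with basis elements $e_J\sigma$. In both cases, for $J\subseteq J'$, left multiplication by $e_{J'}$ sends the basis element of $W_J\sigma$ to that of $W_{J'}\sigma$.

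Therefore, up to a global sign and a shift by $2$, $K(\ch)$ is the augmented chain complex of the Coxeter complex of $\Sigma_w$, with coefficients in $\Z$ or $\Q$. The Coxeter complex is a sphere of dimension $w-2$ \cite[1.15]{Humphreys}. So the sequence
$$0\longrightarrow Z(\ch)\longrightarrow K_w(\ch)\longrightarrow\dots\longrightarrow K_1(\ch)\longrightarrow0$$
is exact. Since the $K_n(\ch)$ are projective, it splits, starting from the right.

We obtain a right $\ch$-linear map $h$ of degree $1$ on $K(\ch)$ such that $1-\partial'h-h\partial'$ vanishes in degrees below $w$ and is a projection of $\ch$ onto $Z(\ch)$ in degree $w$. This projection is left multiplication by an element $\zeta$. Now tensor with $Y$. In degree $w$ we have $\partial'\zeta=0$ and $h\partial'=1-\zeta$, so $Z(Y)=\zeta Y$. The map $h\otimes1$ vanishes in degree $w$ and induces the required contraction.
\end{proof}

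\section{The unit of the adjunction}

In this section we prove our main result.

\begin{theorem}\label{main}
Let $\cp$ be a coloured operad in $k$-modules. Assume that
\begin{itemize}
\item[(a)] $\cp$ is planar and $k$ is arbitrary, or
\item[(b)] $\cp$ is symmetric and $k$ is a $\Q$-algebra.
\end{itemize}
Then for every dg $\cp$-algebra $A$ there is an isomorphism of complexes
$$NL(A)\cong A\oplus Q(A)$$
under which $\eta$ is the inclusion of the first summand, together with a contracting homotopy of $Q(A)$. Both are natural in the pair $(\cp,A)$. In particular $\eta$ is a chain homotopy equivalence, and $L$ preserves and reflects quasi-isomorphisms.
\end{theorem}

\subsection{Proof of Theorem \ref{main}}
Fix $w\geq1$, and let $\ch$ be the ring (a) or (b) of the previous section, according to the case of the theorem. Put
$$\widetilde Y=F_{(1,\dots,1)}\subseteq F_w,\qquad Y=L_{(1,\dots,1)}\subseteq L(A)_w .$$
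The sets $S_1,\dots,S_m$ of a monomial in $\widetilde Y$ form a decomposition of $\ord w$, so they are encoded by a word $u=u_1\dots u_w$.

We let $\ch$ act on $\widetilde Y$ by changing the word and leaving $p$ and the $a^i$ unchanged.
\begin{itemize}
\item[(a)] If $u_i=u_{i+1}$, then $E_iu=0$. Otherwise $E_i$ puts these two letters in increasing order.
\item[(b)] If $u_i=u_{i+1}$, then $\tau_iu=-u$. Otherwise $\tau_i$ interchanges these two letters.
\end{itemize}

In case (a), both $E_iE_{i+1}E_i$ and $E_{i+1}E_iE_{i+1}$ sort three consecutive letters if they are distinct, and give zero if they are not. The other relations are clear. The element $e_Ju$ is either zero or a rearrangement of $u$ within the $J$-blocks that is fixed by all $E_i$, $i\in J$. So $e_J$ kills $u$ if some $J$-block contains a repeated letter, and sorts every $J$-block otherwise.

In case (b) we do get an action of $\Sigma_w$: a permutation $\sigma$ sends each entry $a_S$ to $\pm a_{\sigma(S)}$, where the sign is $-1$ raised to the number of inversions of $\sigma$ on $S$.

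For $J\subseteq\ord{w-1}$, let $\pi_J:\ord w\to\ord n$ be the non-decreasing surjection whose fibres are the $J$-blocks. Let $\lambda(J)$ be the sequence of their sizes. Applying $(\pi_J)_*$ to every entry gives a map
$$\mu_J:\widetilde Y\longrightarrow F_{\lambda(J)} .$$
It is a composite of face maps, so it induces $\mu_J:Y\to L_{\lambda(J)}$.

\begin{definition}
The \emph{standardization} $\st_J:F_{\lambda(J)}\to\widetilde Y$ changes the sets of a monomial as follows. For each $t\in\ord n$, read the sets $S_i$ containing $t$ from left to right. In the $c$th of them, replace $t$ by the $c$th smallest element of $\pi_J^{-1}(t)$.
\end{definition}

Clearly $\mu_J\st_J=1$.

\begin{lemma}\label{standard}
The map $\st_J$ sends each relation \eqref{R1} to a relation \eqref{R1}.
\end{lemma}

\begin{proof}
In each term on the right of \eqref{R1}, the sets $T_1,\dots,T_r$ occupy consecutive slots in place of $T$, and each $t\in T$ lies in exactly one of them. So the number of earlier sets containing $t$ is the same in all terms, including the one on the left. The same is true for each element of each entry hidden in the dots.

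Hence the hidden entries are standardized in the same way in all terms. Moreover, there is a single increasing bijection $\beta:T\to T'$ such that $T$ is replaced by $T'$ and each $T_l$ by $\beta(T_l)$. Since $\beta$ is increasing, it matches the decompositions of $T$ with those of $T'$ and preserves their signs.
\end{proof}

\begin{lemma}\label{descent}
The action of $\ch$ descends to $Y$. For each $J$ there is a map $\nu_J:L_{\lambda(J)}\to Y$ such that
$$\mu_J\nu_J=1\qquad\text{and}\qquad\nu_J\mu_J=e_J .$$
\end{lemma}

\begin{proof}
In case (a), $\st_J$ induces a map $\nu_J$ by lemma~\ref{standard}. The description of $e_J$ given above says that $e_J=\st_J\mu_J$ on $\widetilde Y$. In particular each generator $E_i=e_{\{i\}}$ descends to $Y$, and both identities hold.

Consider case (b). The transposition $\tau_i$ clearly respects \eqref{R2}. Take a relation \eqref{R1}. If $T$ does not contain both $i$ and $i+1$, then $\tau_i$ is increasing on $T$, and it sends the relation to another one, up to sign. If $T$ contains both, then the left side changes sign. On the right, the terms in which $i$ and $i+1$ lie in the same $T_l$ change sign, and the remaining terms are interchanged in pairs having opposite coefficients. So the right side changes sign too, and the action descends to $Y$.

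Suppose now that two monomials $x,x'\in\widetilde Y$ have the same $p$ and $a^i$, and that $\pi_J$ maps their sets $S_i$ and $S_i'$ injectively onto the same set, for every $i$. The increasing bijections $S_i\to S_i'$ then assemble to a permutation $\sigma\in W_J$ with $\sigma x=x'$. Hence
\begin{equation}\label{average}
e_Jx=e_Jx'.
\end{equation}
The composite $e_J\st_J:F_{\lambda(J)}\to Y$ respects \eqref{R1} by lemma~\ref{standard}. It respects \eqref{R2} by \eqref{average}. Let $\nu_J$ be the induced map. We have $\mu_J\tau_i=\mu_J$ for $i\in J$, so $\mu_J\nu_J=1$.

Finally, let $x\in\widetilde Y$ be a monomial. If $\pi_J$ is injective on each of its sets, then $\nu_J\mu_Jx=e_Jx$ by \eqref{average}. If not, then $\mu_Jx=0$, and two consecutive elements of some $S_i$ lie in the same $J$-block. Their transposition belongs to $W_J$ and sends $x$ to $-x$, so $e_Jx=0$ as well.
\end{proof}

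\begin{lemma}\label{identification}
The maps $\mu_J$ define an isomorphism of complexes $K(Y)\cong C^{(w)}$.
\end{lemma}

\begin{proof}
The map $J\mapsto\lambda(J)$ is a bijection onto the sequences of positive integers with sum $w$. By lemma~\ref{descent}, $\mu_J$ restricts to an isomorphism $e_JY\to L_{\lambda(J)}$, and $\mu_Je_J=\mu_J$. For $0<i<n$ and $J'=J\cup\{c_i\}$ we have $d_i\mu_J=\mu_{J'}=\mu_{J'}e_{J'}$. So the differentials correspond.
\end{proof}

\begin{lemma}\label{top}
The unit maps $A_w$ onto $Z(Y)$, and $\eta:A_w\to Y$ has a natural retraction $\rho$. In weight zero, $\eta:A_0\to C^{(0)}$ is an isomorphism.
\end{lemma}

\begin{proof}
The faces $d_i$ with $0<i<w$ kill $a_{\ord w}$. So $\eta(A_w)\subseteq Z(Y)$ by lemma~\ref{identification}.

For the opposite inclusion, recall from proposition~\ref{coxeter} that $Z(Y)=\zeta Y$. This is the image of $\zeta\widetilde Y$. As an $\ch$-module, $\widetilde Y$ is a direct sum of modules
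$$(\cp(m)\otimes A_{q_1}\otimes\dots\otimes A_{q_m})\otimes_\Z U .$$
Here $U$ is the free $\Z$-module in case (a), or $\Q$-module in case (b), on the words in which each letter $i$ occurs $q_i$ times.

Let $\sum\gamma_uu$ belong to $\zeta U=Z(U)$. Being killed by $e_{\{i\}}$ means that $\gamma_{u'}=-\gamma_u$ whenever $u'$ is obtained from $u$ by interchanging distinct letters in positions $i$ and $i+1$. So the element is a multiple of $\sum\sgn(u)u$. It follows that $\zeta\widetilde Y$ is contained in the span of the elements
$$\sum\sgn(S_1,\dots,S_m)\,p(a^1_{S_1},\dots,a^m_{S_m}).$$
By \eqref{R1}, the class of such an element in $Y$ is $\eta(p(a^1,\dots,a^m))$. This proves that $\eta(A_w)=Z(Y)$.

To construct $\rho$, send a monomial with word $u$ to $\chi(u)\,p(a^1,\dots,a^m)\in A_w$, where $\chi$ is defined as follows.
\begin{itemize}
\item[(a)] $\chi(u)=1$ if $u$ is non-decreasing, and $\chi(u)=0$ otherwise.
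\item[(b)] $\chi(u)=\sgn(u)\,|S_1|!\cdots|S_m|!/w!$.
\end{itemize}
Let $u$ be the word on the left of \eqref{R1}, and let $u'$ run over the words on the right. We must check that
$$\chi(u)=\sum\sgn(T_1,\dots,T_r)\,\chi(u').$$
In case (a), if $u$ is non-decreasing then exactly one $u'$ is, and its coefficient is $+1$; if $u$ is not, then no $u'$ is. In case (b), we have $\sgn(u')=\sgn(u)\sgn(T_1,\dots,T_r)$, and there are $|T|!/(|T_1|!\cdots|T_r|!)$ terms. So the equality holds in both cases.

The relation \eqref{R2} is respected as well. Indeed, interchanging the two slots multiplies $\sgn(u)$ by $(-1)^{|a||a'|}$, which is the Koszul sign in $A$. So $\rho$ is well defined on $Y$, and $\rho\eta=1$.

In weight zero all the sets are empty. Then $\eta$ is onto by \eqref{R1}, and the formula for $\rho$ with $\chi=1$ gives a retraction.
\end{proof}

We can now finish the proof. Identify $NL(A)$ with $C$ by lemma~\ref{weight}, and put $Q=C/\eta(A)$. Since $\eta(A_w)$ has weight $w$, the module $Q$ is graded by weight, and both $\partial'$ and $d_0$ descend to it.

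By lemmas~\ref{identification} and \ref{top}, the part of $(Q,\partial')$ of weight $w$ is zero for $w=0$, and is $K(Y)/Z(Y)$ for $w\geq1$. Proposition~\ref{coxeter} therefore provides a weight-preserving map $h:Q\to Q$ of degree $1$ with $\partial'h+h\partial'=1$. The chain map
$$g=\partial h+h\partial=1+(d_0h+hd_0)$$
is invertible, because $d_0h+hd_0$ lowers the weight strictly and so is locally nilpotent. Then $h'=hg^{-1}$ satisfies $\partial h'+h'\partial=1$. Thus $(Q,\partial)$ is contractible.

Extend the maps $\rho$ by zero on the other summands of $C$. Their kernel gives a section $s:Q\to C$ of graded modules. The map $\partial sh'+sh'\partial$ is then a section of complexes, so $C\cong A\oplus Q$.

The only choice made was that of the splittings in proposition~\ref{coxeter}, and these depend neither on $\cp$ nor on $A$. A morphism of pairs sends monomials to monomials with the same sets. So it commutes with the action of $\ch$, with the $\mu_J$ and with $\rho$, and the whole construction is natural. The last assertion of the theorem follows from the naturality of $\eta$. This completes the proof of theorem~\ref{main}.

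\section{The limits of the theorem}

In this section we show that neither the hypothesis on $k$ in theorem~\ref{main}(b) nor the restriction to operads of plain $k$-modules can be dropped.

By a \emph{dg operad} we mean an operad in $\Chp$. For a fixed set of colours, planar operads and symmetric operads are themselves the algebras over suitable symmetric coloured operads, see \cite[\S1.5]{BM}. So we have an adjunction $(L,N)$ between dg operads and operads in $\sMod$.

\begin{theorem}\label{sharp}
The following conditions on a commutative ring $k$ are equivalent:
\begin{itemize}
\item[(1)] $k$ is a $\Q$-algebra;
\item[(2)] $\eta:A\to NL(A)$ is a quasi-isomorphism for every dg algebra $A$ over every symmetric coloured operad;
\item[(3)] $\eta:\co\to NL(\co)$ is a quasi-isomorphism for every planar dg operad $\co$;
\item[(4)] $\eta:\co\to NL(\co)$ is a quasi-isomorphism for every symmetric dg operad $\co$.
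\end{itemize}
\end{theorem}

\begin{proof}
By theorem~\ref{main}, (1) implies (2). Conditions (3) and (4) are special cases of (2). Suppose that (1) fails, so that some prime $\ell$ is not invertible in $k$. We construct one operad that violates both (3) and (4).

Let $\kappa=k/\ell k\neq0$. Put $\co(0)=0$ and $\co(m)=\kappa[y]$ for $m\geq1$, with $|y|=2$ and zero differential. Let every partial composition be the multiplication of $\kappa[y]$. This is a one-coloured planar dg operad, and also a symmetric one with the trivial actions. Let $\omega$ be the element $1\in\co(2)$, and regard $y$ as an element of $\co(1)$. Then
$$\omega\circ_1y=y\circ\omega=\omega\circ_2y .$$
The element $y^\ell\circ\omega$ is a non-zero homology class of $\co(2)$. We claim that it is killed by every morphism of planar operads $f:\co\to NB$, where $B$ is an operad in $\sMod$.

Put $n=2\ell$. Let $\Omega=f(\omega)_\emptyset\in B(2)_n$. For each two-element subset $S\subseteq\ord n$, let $z_S=f(y)_S\in B(1)_n$. Since $\omega$ has degree zero, the relations above give
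$$\Omega\circ_1z=z\circ\Omega=\Omega\circ_2z$$
for $z=z_S$. By induction the same holds for every product $z$ of such elements. For two such products $z$ and $z'$ we deduce
$$zz'\circ\Omega=(\Omega\circ_1z)\circ_2z'=(\Omega\circ_2z')\circ_1z=z'z\circ\Omega .$$
So in $z_{S_1}\cdots z_{S_\ell}\circ\Omega$ we may cyclically permute any final segment of the factors. These permutations generate $\Sigma_\ell$, so the element does not depend on the order of the factors.

By \eqref{shuffle},
$$f(y^\ell\circ\omega)=\sum\sgn(S_1,\dots,S_\ell)\;z_{S_1}\cdots z_{S_\ell}\circ\Omega,$$
where the sum is over the decompositions of $\ord n$ into two-element sets. The sign does not depend on the order of the sets either, because they have even size. The group $\Sigma_\ell$ acts freely on these decompositions, so each orbit contributes $\ell!$ equal terms. As $\ell\Omega=0$, the sum is zero. This proves the claim. Taking $f=\eta$, we see that (3) and (4) fail.
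\end{proof}

\begin{remark}
The proof uses the Eckmann--Hilton argument to bring into play the divided powers of simplicial commutative algebras. These are the classical obstruction to a commutative Dold--Kan correspondence, see \cite[\S1]{SS}. The difference here is that planar dg operads do satisfy the Quillen equivalence over every ring \cite{Muro2}. So the unit is a quasi-isomorphism on a cofibrant resolution of $\co$, and $L$ does not send this resolution to a weak equivalence. In particular theorem~\ref{main}(a) is not a formal consequence of the Quillen equivalence. We do not attempt to classify the individual symmetric operads for which the conclusion of theorem~\ref{main} holds in positive characteristic.
\end{remark}

A simplicial $k$-algebra $R$ is a planar simplicial operad concentrated in arity one. Normalization is a right Quillen equivalence from simplicial $R$-modules to connective dg $NR$-modules \cite[1.1(2)]{SS}. Here too cofibrancy is needed.

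\begin{proposition}\label{modules}
Let $k\neq0$. There are a simplicial $k$-algebra $R$ and a connective dg $NR$-module $M$ such that no morphism $M\to NX$, with $X$ a simplicial $R$-module, is injective on $\mathsf H_2$.
\end{proposition}

\begin{proof}
Let $r$ generate the complex $k[1]$, and write $r_t=r_{\{t\}}$ for the basis of $\Gamma(k[1])_n$. Each simplicial operator sends $r_t$ to some $r_{t'}$ or to zero. So we may define $R$ by letting $R_n$ be the free associative algebra on $r_1,\dots,r_n$, modulo the squares $r_t^2$ and all words of length three.

The complex $NR$ has zero differential. It has basis $1$ in degree $0$, $r=r_1$ in degree $1$, and $r_1r_2$, $r_2r_1$ in degree $2$. The shuffle square of $r$ is $r_1r_2-r_2r_1$. So the left module $M=NR/(NR\cdot r)$ has $\mathsf H_2(M)\cong k$, generated by the class of $r_1r_2$.

Let $f:M\to NX$ be a morphism and put $x=f(1)\in X_0$. Then $r_1\cdot s_0x=0$ in $X_1$. Applying $s_0$ gives $r_2\cdot s_0s_0x=0$ in $X_2$. Hence $f(r_1r_2)=r_1r_2\cdot s_0s_0x=0$.
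\end{proof}

\section{The global picture}

We return to categories, over an arbitrary commutative ring $k$. Let $\dgcat$, $\dgcatp$, $\sModCat$ and $\sSetCat$ denote the categories of small dg, connective dg, simplicial $k$-linear and simplicial categories. In \cite{Tab} they are linked by the following Quillen adjunctions, with the left adjoints drawn on the left:
$$
\xymatrix{
\sSetCat \ar@<-1ex>[d]_{k(-)} \\
\sModCat \ar@<-1ex>[u]_U \ar@<1ex>[d]^N \\
\dgcatp \ar@<1ex>[u]^L \ar@<-1ex>[d]_i\\
\dgcat. \ar@<-1ex>[u]_{\tau_{\geq 0}}
}
$$
We use the following facts from \cite[4.7, 4.11, 5.6, 5.10]{Tab}.
\begin{itemize}
\item[-] The weak equivalences of $\dgcatp$ are the quasi-equivalences: the dg functors that are quasi-isomorphisms on morphism complexes and essentially surjective on $\mathsf H_0$.
\item[-] Its trivial fibrations are the dg functors that are surjective on objects and surjective quasi-isomorphisms on morphism complexes.
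\item[-] A morphism $G$ of $\sModCat$ is a weak equivalence, or a fibration, exactly when $NG$ is one.
\end{itemize}
On a dg category with object set $I$, the functor $L$ and the unit $\eta$ are those of the operad $\cp_I$ of example~\ref{catoperad}, see \cite[\S5.1]{Tab}.

The Alexander--Whitney map makes $\Gamma$ lax monoidal, and the isomorphism $N\Gamma\cong1$ is monoidal \cite[2.11]{SS}. So we have a functor $\Gamma:\dgcatp\to\sModCat$ and a natural isomorphism $\ca\cong N\Gamma(\ca)$ of dg categories. Let
$$\theta:L(\ca)\longrightarrow\Gamma(\ca)$$
be its adjoint. We regard $N\theta$ as a dg functor $NL(\ca)\to\ca$, so that $N\theta\circ\eta=1$.

\begin{theorem}\label{dgmain}
Let $\ca$ be any connective dg category over any commutative ring. For all objects $x$ and $y$, the map $\eta\circ N\theta$ is chain homotopic to the identity of $NL(\ca)(x,y)$, by a homotopy that vanishes on $\ca(x,y)$ and is natural in $(\ca,x,y)$. In particular $\eta:\ca\to NL(\ca)$ is a quasi-equivalence, and $\theta$ is a trivial fibration.
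\end{theorem}

\begin{proof}
The complex $NL(\ca)(x,y)$ is the direct sum of $\eta(\ca(x,y))$ and the kernel of $N\theta$. This kernel is naturally isomorphic to the cokernel of $\eta$, which is naturally contractible by theorem~\ref{main}(a) applied to $\cp_I$. Extend the contraction by zero on the first summand. The last assertion follows because $\eta$ and $\theta$ are the identity on objects.
\end{proof}

\begin{corollary}\label{homotopical}
A dg functor $F$ in $\dgcatp$ is a quasi-equivalence, or a cofibration, if and only if $L(F)$ is a weak equivalence, or a cofibration, respectively. The counit $\varepsilon:LN(B)\to B$ is a trivial fibration for every simplicial $k$-linear category $B$.
\end{corollary}

\begin{proof}
By theorem~\ref{dgmain} and two-out-of-three, $F$ is a quasi-equivalence if and only if $NL(F)$ is one. This gives the statement on weak equivalences.

The functor $L$ is left Quillen, so it preserves cofibrations. Conversely, suppose that $L(F)$ is a cofibration, and let $G$ be a trivial fibration of $\dgcatp$. Since $G\cong N\Gamma(G)$, the morphism $\Gamma(G)$ is a trivial fibration. So $L(F)$ has the left lifting property with respect to $\Gamma(G)$, and by adjunction $F$ has it with respect to $G$.

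Finally, $\varepsilon$ is the identity on objects, and $N\varepsilon\circ\eta_{NB}=1$. So $N\varepsilon$ is a surjective quasi-isomorphism on morphism complexes.
\end{proof}

\begin{corollary}\label{tensor}
For all $\ca,\ca'\in\dgcatp$, with no flatness assumption, the canonical morphism $L(\ca\otimes\ca')\to L(\ca)\wedge L(\ca')$ is a weak equivalence.
\end{corollary}

\begin{proof}
It is adjoint to the composite
$$\ca\otimes\ca'\xrightarrow{\ \eta\otimes\eta\ }NL(\ca)\otimes NL(\ca')\xrightarrow{\ \nabla\ }N\bigl(L(\ca)\wedge L(\ca')\bigr).$$
Both arrows are bijective on objects and chain homotopy equivalences on morphism complexes. For the first, this holds because tensor products preserve chain homotopy equivalences. Now apply theorem~\ref{dgmain} to $\ca\otimes\ca'$ and use two-out-of-three.
\end{proof}

\begin{corollary}\label{zigzag}
All six functors of the zig-zag preserve weak equivalences. In particular the functor $\mathsf{Ho}(\dgcat)\to\mathsf{Ho}(\sSetCat)$ determined by the zig-zag is induced by $U\circ L\circ\tau_{\geq0}$ itself, and $\theta$ gives a natural weak equivalence
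$$U\circ L\circ\tau_{\geq0}\longrightarrow U\circ\Gamma\circ\tau_{\geq0}.$$
\end{corollary}

\begin{proof}
For $L$ this is corollary~\ref{homotopical}, and for $N$ it holds by definition. For $i$, $\tau_{\geq0}$ and $U$, see \cite[4.17, 5.9]{Tab}. Linearization sends weak equivalences of simplicial sets to weak equivalences of simplicial modules, and objects that are isomorphic in $\pi_0$ remain so. Hence $k(-)$ preserves weak equivalences too. The last assertion follows from theorem~\ref{dgmain}.
\end{proof}

\end{document}
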